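\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Quadratic residues to an arbitrary modulus]{The stochasticity parameter of quadratic residues to an arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(R_M)$ be the sum of the squared gaps between consecutive quadratic residues modulo $M$, and let $\s(R_M)$ be its ratio to the expected value of the same sum for a random set of equal size. Gabdullin found the asymptotics of $S(R_M)$ on a set of moduli of small positive density. We find the main term for every $M$ as the number $\om(M)$ of prime divisors grows, and the second term for almost every $M$. In particular,

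a) $\s(R_M)=1+O(\om(M)^{-c})$ for all $M\geq2$, with an absolute $c>0$;

\smallskip

b) $\s(R_M)<1$ on a set of density $1$.

\noindent The first statement proves a conjecture of Gabdullin, and the second disproves another. We also evaluate the moments of the gaps of every order $\gamma\in(1,4)$.
\end{abstract}

\maketitle

\section{Introduction}

A set $U\subseteq\Z/M\Z$ with $k$ elements cuts the cycle $\Z/M\Z$ into arcs of lengths $s_1,\ldots,s_k$. Arnold's stochasticity parameter of $U$ is $S(U)=\sum_is_i^2$. Its mean over all sets of size $k$ is (see \cite[(1.3)]{Gab})
\begin{equation}\label{1.1}
s(k)=\frac{M(2M-k+1)}{k+1}.
\end{equation}
We are concerned with the set $R_M=\{a^2:a\in\Z/M\Z\}$, whose gaps will be denoted by $s_i$ from now on. We put
$$
L=L_M=\frac{M}{|R_M|},\qquad \s(R_M)=\frac{S(R_M)}{s(|R_M|)}.
$$
Thus $L$ is the mean gap. It is roughly $2^{\om(M)}$, where $\om(M)$ counts the distinct primes dividing $M$.

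For reduced residues, the moments of the gaps were bounded to the correct order by Montgomery and Vaughan \cite{MV}. Less has been known for quadratic residues. Prime moduli were treated by Garaev, Konyagin and Malykhin \cite{GKM}, whose work gives $\s(R_p)\to1$. Kurlberg and Rudnick \cite{KR} and Kurlberg \cite{Kur} proved that the numbers $s_i/L$ become exponentially distributed as $\om(M)\to\infty$. This does not determine $S(R_M)$, which could be dominated by a few long gaps. For square-free $M$, Aryan \cite{Ary} obtained
\begin{equation}\label{1.2}
S(R_M)\ll ML\log M\prod_{p\mid M}(1+p^{-1/2}).
\end{equation}

The closest work to ours is that of Gabdullin \cite{Gab}. He considered square-free $M=Am$ such that $3\leq A\leq(\log M)^{0.1}$, the prime divisors of $m$ exceed a large power of $\log M$, and $0.9<\om(M)/\log\log M<1.1$. These moduli have a small positive density, and for them he proved
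\begin{equation}\label{1.3}
S(R_M)=2ML-ML_A+O(M(\log M)^{-0.4}).
\end{equation}
He conjectured that $\s(R_M)\to1$ whenever $\om(M)\to\infty$, and pointed out that even the boundedness of $\s(R_M)$ was unknown. We are not aware of later progress. Our first theorem settles both problems.

\begin{theorem}\label{th1.1}
Let $1<\gamma<4$. There is $c=c(\gamma)>0$ such that for every integer $M\geq2$
$$
\sum_is_i^{\gamma}=ML^{\gamma-1}\left(\Gamma(\gamma+1)+O_\gamma(\om(M)^{-c})\right).
$$
\end{theorem}

In particular, both the logarithm and the product can be removed from (\ref{1.2}).

\begin{cor}\label{cor1.2}
There is an absolute $c>0$ such that $\s(R_M)=1+O(\om(M)^{-c})$ for all $M\geq2$.
\end{cor}

The error term here cannot be made to tend to zero with $M$ alone, by \cite[Corollary 1.5]{Gab}. The restriction $\gamma<4$ is already present for primes in \cite{GKM}. Any $\gamma>4$ would bound the gaps in $R_p$ by $O(p^{1/\gamma})$, and so would improve Burgess' exponent $1/4$.

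Two further questions in \cite{Gab} concern the density of $\{M:|\s(R_M)-1|>\delta\}$ and the average of $S(R_M)$. By Corollary \ref{cor1.2} the density is zero for each $\delta>0$. The average is as follows.

\begin{cor}\label{cor1.3}
As $X\to\infty$,
$$
\sum_{2\leq M\leq X}S(R_M)\sim\mathfrak{c}X^2\log X,\qquad \mathfrak{c}=\prod_p\left(1-\frac1p\right)^2\sum_{a\geq0}\frac1{|R_{p^a}|}.
$$
\end{cor}

We turn to the second term. It is governed by the pair correlation function
$$
\kappa_M(n)=\frac{M\,|R_M\cap(R_M-n)|}{|R_M|^2}.
$$

\begin{theorem}\label{th1.4}
There is an absolute constant $C_0$ with the following property. Let $\eta>0$ and $M\geq3$, and suppose that at least $\eta\,\om(M)$ prime divisors of $M$ exceed $L^{C_0}$. Then
$$
S(R_M)=2ML-M+2M\sum_{n\geq1}(\kappa_M(n)-1)\left(1-\frac1L\right)^{n-1}+O_\eta(ML^{-1/14}).
$$
\end{theorem}

The hypothesis holds with $\eta=1/2$ for almost all $M$, that is, on a set of density $1$. For almost all $M$ we can also evaluate the series. Write $d\|M$ if $d\mid M$ and $(d,M/d)=1$, and define
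$$
T(M)=\sum_{\substack{d\|M\\ d\leq L}}\ \prod_{p^a\|d}(L_{p^a}-1).
$$
For the moduli in (\ref{1.3}) the sum is over all $d\mid A$, and $T(M)=L_A$.

\begin{theorem}\label{th1.5}
For almost all $M$,
$$
S(R_M)=2ML-MT(M)+O\left(M\exp\big(-\sqrt{\log\log M}\big)\right)
$$
and $T(M)=(\log\log M)^{\log2+o(1)}$.
\end{theorem}

Gabdullin deduced from (\ref{1.3}) that $\s(R_M)<1$ on a set of positive lower density, and he expected the opposite inequality to hold with positive density too. It does not.

\begin{cor}\label{cor1.6}
The set $\{M:\s(R_M)<1\}$ has density $1$.
\end{cor}

We have not been able to remove the hypothesis of Theorem \ref{th1.4}. When $M$ is the product of the first several primes, for example, we have only the error term of Theorem \ref{th1.1}.

All our results come from estimates for the probability that an interval of length $h$ contains no quadratic residue. For $h$ up to a little beyond $L$ we use the correlation method of \cite{KR} and of Granville and Kurlberg \cite{GK}, made uniform in the order of the correlation. For larger $h$ we split the indicator of $R_M$ according to the size of the conductor, as in \cite[Section 4]{Gab}, and take high moments, as in \cite{MV}. The argument in \cite{Gab} treats each character separately, and so it needs $h$ to exceed a large power of $L$. Two observations avoid this loss. Since $\om(M)\ll\log h$, only $h^{o(1)}$ conductors lie below a fixed power of $h$. The remaining conductors, if they are kept together, behave like independent noise.

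Section \ref{Sec2} contains the local estimates. Sections \ref{Sec3} and \ref{Sec4} treat small and large gaps, and Section \ref{Sec5} derives Theorem \ref{th1.1} and its corollaries. Theorem \ref{th1.4} is proved in Section \ref{Sec6}, and Theorem \ref{th1.5} and Corollary \ref{cor1.6} in Section \ref{Sec7}.

\section{Configurations of quadratic residues modulo prime powers}\label{Sec2}

The symbols $\E$ and $\P$ refer to an integer $x$ chosen uniformly from a period of the functions involved. The letter $q$ always denotes a power $p^a>1$ of the prime $p$, and $d^*$ is the product of the primes dividing $d$. Implied constants may depend on parameters described as fixed and on an arbitrarily small $\e>0$, but never on $M$.

Regard $f_d=L_d1_{R_d}$ as a function on $\Z$; it has mean $1$. Put $g_q=f_q-1$ and $g_d=\prod_{q\|d}g_q$. By the Chinese remainder theorem, $L_d$ is multiplicative,
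$$
f_M=\prod_{q\|M}f_q=\sum_{d\|M}g_d,
$$
and $\E g_d=0$ for $d>1$. For odd $p$, a unit is a square modulo $q$ exactly when it is a square modulo $p$. Every $x\equiv1\pmod8$ is a square modulo $2^a$. Hence
\begin{equation}\label{2.1}
1\leq L_q\leq8,\qquad \frac{2p}{p+1}\leq L_q\leq\frac{2p}{p-1}\quad(p>2),
\end{equation}
and therefore
\begin{equation}\label{2.2}
(3/2)^{\om(M)-1}\leq L\leq8^{\om(M)}.
\end{equation}
It also follows that $|g_q|\leq7$ and that, with $\chi_p$ the Legendre symbol,
\begin{equation}\label{2.3}
\E|g_q(x)-\chi_p(x)|\ll1/p\qquad(p>2).
\end{equation}

\begin{lem}\label{lem2.1}
There is an absolute $C_1\geq16$ such that the following hold for all $q$ and all integers $n_1,\ldots,n_k$.

a) If $n_i\not\equiv n_1\pmod p$ for all $i\geq2$, then $\left|\E\prod_ig_q(x+n_i)\right|\leq C_1^kp^{-1/2}$.

b) If the $n_i$ are distinct modulo $p$, then $\left|\E\prod_if_q(x+n_i)-1\right|\leq C_1^kp^{-1/2}$.
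\end{lem}

\begin{proof}
The case $p=2$ is trivial. For odd $p$, replacing each $g_q$ in a) by $\chi_p$ costs $O(k7^k/p)$, by (\ref{2.3}). The polynomial $\prod_i(x+n_i)$ has a simple root modulo $p$, so Weil's bound gives $|\E\chi_p(\prod_i(x+n_i))|\leq kp^{-1/2}$. For b), expand $\prod_i(1+g_q(x+n_i))$, apply a), and enlarge $C_1$.
\end{proof}

\begin{lem}\label{lem2.2}
For $w\geq1$ and $0<\sigma<1$,
\begin{equation}\label{2.4}
\prod_{p\mid M}(1+wp^{-\sigma})\leq\exp\left(\frac{w\,\om(M)^{1-\sigma}}{1-\sigma}\right).
\end{equation}
If $w,B\geq1$ are fixed and $H\geq\max(L,2)$, then
\begin{equation}\label{2.5}
\sum_{d\|M,\ d^*\leq H^B}w^{\om(d)}\ll H^{\e}.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from $\sum_{p\mid M}p^{-\sigma}\leq\sum_{j\leq\om(M)}j^{-\sigma}$. The sum in (\ref{2.5}) is at most $H^{B\sigma}$ times the product in (\ref{2.4}). Take $\sigma=\e/(2B)$ and note that $\om(M)\ll\log H$ by (\ref{2.2}).
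\end{proof}

Finally, we put
$$
N_h(x)=\#\{1\leq n\leq h:x+n\in R_M\},\qquad P(u)=\frac1M\sum_i\max(s_i-u,0).
$$
The function $P$ is nonincreasing on $[0,\infty)$, $P(0)=1$, and $P(h)=\P(N_h=0)$ for integers $h\geq1$. Working with one gap at a time, one checks that for $\gamma>1$
\begin{equation}\label{2.6}
\sum_is_i^\gamma=M\gamma(\gamma-1)\int_0^\infty P(u)u^{\gamma-2}\,du,\qquad \frac{S(R_M)}{M}=1+2\sum_{h\geq1}P(h).
\end{equation}

\section{Small gaps}\label{Sec3}

We first show that $f_d$ is well distributed when $d^*$ is small, however large $d$ may be.

\begin{lem}\label{lem3.1}
For all positive integers $d,h$ and all $x$,
$$
\sum_{n=1}^hf_d(x+n)=h+O\big(56^{\om(d)}d^*h^{1/4}\big).
$$
\end{lem}

\begin{proof}
The number of divisors of $d$ up to $z$ is at most
$$
z^{1/4}\prod_{p\mid d}(1-p^{-1/4})^{-1}\leq7^{\om(d)}z^{1/4}.
$$
Sort the terms of the sum by $\ell=(x+n,d)$. The function $j\mapsto f_d(\ell j)1_{(\ell j,d)=\ell}$ has period $8d^*$ and is at most $8^{\om(d)}$. So each $\ell\leq h$ contributes a quantity independent of $x$, plus $O(8^{\om(d)}d^*)$.

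If $(x+n,d)>h$, then $x+n$ is a multiple of a divisor of $d$ lying in $(h,hd^*]$. Each such divisor accounts for at most one $n$, so there are at most $7^{\om(d)}(hd^*)^{1/4}$ such terms.

Thus the whole sum is constant in $x$ up to the stated error. Its mean is $h$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem3.2}
There is an absolute $c_1>0$ such that, whenever $h$ is sufficiently large, $h\geq\sqrt L$ and $1\leq k\leq c_1\log\log h$,
$$
\E\binom{N_h}{k}=\frac{(h/L)^k}{k!}\left(1+O(h^{-1/(20k)})\right).
$$
The implied constant is absolute.
\end{lem}

\begin{proof}
Choose $c_1$ so that $W:=C_1^k\leq(\log h)^{1/20}$, and put $\mathcal E=\exp((\log h)^{0.9})$. Since $\om(M)\ll\log h$, for large $h$ we have, by (\ref{2.4}),
\begin{equation}\label{3.1}
\Big(2\prod_{p\mid M}(1+Wp^{-1/4})\Big)^k\leq\mathcal E\leq h^{1/(160k)}.
\end{equation}
For $\n=(n_1,\ldots,n_k)$ let $\Delta_q(\n)=\E\prod_if_q(x+n_i)-1$ and $\Delta_d=\prod_{q\|d}\Delta_q$. Then $|\Delta_q|\leq W$, and
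$$
k!\,L^k\,\E\binom{N_h}{k}=\sum_{d\|M}\ \sideset{}{^*}\sum_{\n}\Delta_d(\n),
$$
where $\sum^*$ runs over tuples of distinct integers from $[1,h]$. The term $d=1$ is $h^k(1+O(k^2/h))$.

Suppose that $1<d^*\leq h^{1/4}$. Dropping the condition that the $n_i$ are distinct costs at most $k^2h^{k-1}W^{\om(d)}$. The unrestricted sum equals
$$
\sum_{d'\|d}(-1)^{\om(d/d')}\,\E\Big(\sum_{n=1}^hf_{d'}(x+n)\Big)^k.
$$
As $56^{\om(d)}\ll d^*$, Lemma \ref{lem3.1} shows that each expectation is $h^k(1+O(kh^{-1/4}))$. The main terms cancel. Also $\sum_{d^*\leq h^{1/4}}W^{\om(d)}\leq h^{1/16}\mathcal E$ by (\ref{3.1}). So these $d$ contribute
$$
\ll k^2h^{k-1/4}h^{1/16}\mathcal E\ll h^{k-1/8}.
$$

For the remaining $d$ we put $\sigma=1/(4k)$ and use
$$
\sum_{d\|M,\ d^*>h^{1/4}}|\Delta_d(\n)|\leq h^{-\sigma/4}\prod_{q\|M}(1+p^\sigma|\Delta_q(\n)|).
$$
Let $\nu_p$ be the number of pairs $i<j$ with $p\mid n_j-n_i$. If $\nu_p=0$, then $|\Delta_q|\leq Wp^{-1/2}$ by Lemma \ref{lem2.1}. In general we can delete at most $\nu_p$ of the $n_i$ so that the others are distinct modulo $p$, which gives $0\leq1+\Delta_q\leq8^{\nu_p}(1+Wp^{-1/2})$. In either case
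$$
1+p^\sigma|\Delta_q(\n)|\leq(16p^\sigma)^{\nu_p}(1+Wp^{-1/4}).
$$
So the product over $q$ is at most $\mathcal E\prod_{i<j}w(n_j-n_i)$, where $w(n)=\prod_{p\mid(n,M)}16p^\sigma$. We have
$$
\sum_{1\leq|n|\leq h}w(n)^k\leq2h\prod_{p\mid M}(1+16^kp^{-3/4})\leq h\mathcal E^{1/k}.
$$
For each $j\geq2$, the inequality of the means and $w\geq1$ give
$$
\prod_{i=1}^{j-1}w(n_j-n_i)\leq\frac1{j-1}\sum_{i=1}^{j-1}w(n_j-n_i)^k.
$$
Summing over $n_k,\ldots,n_1$ in turn, we find that the $d$ with $d^*>h^{1/4}$ contribute at most $h^{k-1/(16k)}\mathcal E^2\leq h^{k-1/(20k)}$.
\end{proof}

\begin{cor}\label{cor3.3}
There is an absolute $c_2>0$ such that $P(u)=e^{-u/L}+O(\om(M)^{-c_2})$ uniformly for $u\geq0$.
\end{cor}

\begin{proof}
We may suppose that $L$ is large. Let $k=\lfloor c_1\log\log\sqrt L\rfloor$, let $h$ be an integer in $[\sqrt L,kL/10]$, and put $\lambda=h/L$. The Bonferroni inequalities and Lemma \ref{lem3.2} give
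$$
P(h)=\sum_{j<k}(-1)^j\E\binom{N_h}{j}+O\left(\E\binom{N_h}{k}\right)=e^{-\lambda}+O\left(\frac{\lambda^k}{k!}+e^\lambda L^{-1/(40k)}\right).
$$
The error is $O(e^{-k})$. Both $P(u)$ and $e^{-u/L}$ are monotone with values in $[0,1]$. So the estimate extends to all $u\geq0$, with error $O(e^{-k/10}+L^{-1/2})$. Finally, $\log L\asymp\om(M)$ by (\ref{2.2}).
\end{proof}

\begin{cor}\label{cor3.4}
For integers $h\geq L$ we have $P(h)\ll(L/h)^3+h^{-1/120}$.
\end{cor}

\begin{proof}
We may suppose that $h$ is large. With $\lambda=h/L\geq1$, write $(N-\lambda)^6=\sum_{k=0}^6a_k\binom Nk$, where $a_k\ll\lambda^{6-k}$. A Poisson variable of mean $\lambda$ has binomial moments $\lambda^k/k!$ and sixth central moment $O(\lambda^3)$. Hence Lemma \ref{lem3.2} gives
$$
\lambda^6P(h)\leq\E(N_h-\lambda)^6\ll\lambda^3+\lambda^6h^{-1/120},
$$
as required.
\end{proof}

\section{Large gaps}\label{Sec4}

For odd square-free $D>1$, the Jacobi symbol modulo $D$ is a primitive character. We write $S_D(x,h)=\sum_{n=1}^h\left(\frac{x+n}{D}\right)$.

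\begin{lem}\label{lem4.1}
For each fixed integer $r\geq2$,
\begin{gather}
S_D(x,h)\ll h^{1-1/r}D^{(r+1)/(4r^2)+\e},\label{4.1}\\
\E|S_D(x,h)|^2\ll D^\e h,\qquad \E|S_D(x,h)|^{2r}\ll D^\e(h^r+D^{-1/2}h^{2r}).\label{4.2}
\end{gather}
If $D^{1/(2r)+\e}\leq h\leq D$, and the integers $0\leq x_1<\ldots<x_J<D$ satisfy $x_{j+1}-x_j\geq h$, then
\begin{equation}\label{4.3}
\sum_{j=1}^J|S_D(x_j,h)|^{3r}\ll h^{3r-3}D^{3/4+3/(4r)+\e}.
\end{equation}
\end{lem}

\begin{proof}
These are equation (1), Lemma 2 and Theorem 1 of Heath-Brown \cite{HB}. The bound (\ref{4.1}) and the second bound in (\ref{4.2}) are due to Burgess \cite{Bur}.
\end{proof}

Call a pair $(K,\beta)$ \emph{admissible} if $0<\beta\leq K-1$ and $\E|S_D(x,h)|^K\ll D^\e h^{K-\beta}$ uniformly in $D$ and $h$.

\begin{lem}\label{lem4.2}
The pairs $(K,14/13)$ and $(4r,3-6/r)$ are admissible for all integers $K\geq3$ and $r\geq4$.
\end{lem}

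\begin{proof}
Write $S=S_D(x,h)$. Since $|S|\leq h$, for the first pair it suffices to take $K=3$. If $D\leq h^{30/13}$, then $S\ll D^\e h^{12/13}$ by (\ref{4.1}) with $r=3$, and so $\E|S|^3\ll D^\e h^{25/13}$ by (\ref{4.2}). If $D>h^{30/13}$, the same bound follows from $\E|S|^3\leq(\E S^2\,\E S^4)^{1/2}$ and (\ref{4.2}).

Consider the second pair. If $D>h^6$, use (\ref{4.2}). If $D<h$, then $S\ll h^{3/4}$ by the case $r=2$ of (\ref{4.1}), and this is enough. If $h\leq D\leq h^6$, divide $[0,D)$ into residue classes modulo $h$ and apply (\ref{4.3}) to each. This gives
$$
\E|S|^{3r}\ll h^{3r-2}D^{-1/4+3/(4r)+\e}.
$$
Multiplying by the $r$th power of (\ref{4.1}), we get
$$
\E|S|^{4r}\ll h^{4r-3}D^{1/r+\e}\leq D^\e h^{4r-3+6/r},
$$
as required.
\end{proof}

Let $B\geq1$ be fixed and $H\geq\max(L,2)$. We decompose
\begin{equation}\label{4.4}
f_M=1+G+F,\qquad G=\sum_{\substack{d\|M\\1<d^*\leq H^B}}g_d,\qquad F=\sum_{\substack{d\|M\\d^*>H^B}}g_d.
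\end{equation}

\begin{lem}\label{lem4.3}
We have $G(x)\ll H^\e$. If $(K,\beta)$ is a fixed admissible pair and $h\leq H$, then
$$
\E\Big|\sum_{n=1}^hG(x+n)\Big|^K\ll H^{K-\beta+\e}.
$$
\end{lem}

\begin{proof}
The first claim follows from (\ref{2.5}). Let $D\geq1$ be odd and square-free. We call $\psi$ a \emph{basic function} of level $\ell$ and conductor $D$ if, for some integer $b$, it vanishes outside the class $b\bmod\ell$ and $\psi(b+\ell j)=\left(\frac jD\right)$ for all $j$.

For $q=p^a$ with $p$ odd,
$$
1_{R_q}(x)=1_{q\mid x}+\frac12\sum_{0\leq2j<a}\left(1_{p^{2j}\mid x}-1_{p^{2j+1}\mid x}+1_{p^{2j}\mid x}\,\chi_p(x/p^{2j})\right).
$$
The set $R_{2^a}$ is the disjoint union of the class $0\bmod2^a$ and the classes $4^j\bmod2^{\min(2j+3,a)}$ with $0\leq2j<a$. So every $g_q$ is a combination of basic functions of conductor $1$ or $p$, with bounded coefficients and $O(1)$ terms at each level $p^j$.

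A product of such functions for distinct primes is, up to sign, a basic function, and the levels and conductors multiply. To see this, choose a common $b$ by the Chinese remainder theorem. Since $\E g_d=0$ for $d>1$, we obtain
$$
g_d=\sum_\psi a_\psi(\psi-\E\psi),\qquad \sum_\psi|a_\psi|\ell_\psi^{-1/K}\leq C^{\om(d)},
$$
where $C=C(K)$, $\ell_\psi$ is the level of $\psi$, and all the conductors divide $d^*$.

We claim that every basic function satisfies
\begin{equation}\label{4.5}
\Big(\E\Big|\sum_{n=1}^h(\psi(x+n)-\E\psi)\Big|^K\Big)^{1/K}\ll D^\e h^{1-\beta/K}\ell^{-1/K}.
\end{equation}
If $\ell>h$, then $\sum_n\psi(x+n)$ is at most $1$ in absolute value and is nonzero with probability at most $h/\ell$. The left side is then at most $2(h/\ell)^{1/K}$. If $\ell\leq h$ and $D=1$, the left side is $O(1)$. If $\ell\leq h$ and $D>1$, the inner sum is $S_D(x',\lfloor h/\ell\rfloor)+O(1)$, where $x'=\lfloor(x-b)/\ell\rfloor$ is uniformly distributed modulo $D$. The left side is then $O(D^\e(h/\ell)^{1-\beta/K})$. As $1-\beta/K\geq1/K$, (\ref{4.5}) holds in all three cases.

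Now $D\leq H^B$, so the lemma follows from Minkowski's inequality and (\ref{2.5}).
\end{proof}

\begin{lem}\label{lem4.4}
Let $K\geq2$ be a fixed even integer, and let $B$ be fixed and large enough in terms of $K$.

a) Let $k\leq K$, let $n_1,\ldots,n_k\in[1,H]$ be integers with $n_i\neq n_1$ for $i\geq2$, and let $\phi_2,\ldots,\phi_k\in\{F,G\}$. Then
$$
\Big|\E\,F(x+n_1)\prod_{i=2}^k\phi_i(x+n_i)\Big|\leq H^{-2K}.
$$

b) For $h\leq H$ we have $\E\big|\sum_{n=1}^hF(x+n)\big|^K\ll H^\e(HL)^{K/2}$.
\end{lem}

\begin{proof}
a) The expectation is a sum of at most $2^{K\om(M)}$ terms $\E\prod_ig_{d_i}(x+n_i)$ with $d_1^*>H^B$. Each term is a product of local factors, one for every $q\|M$, and each factor is at most $C_1^K$ in absolute value. By Lemma \ref{lem2.1} we gain an extra $p^{-1/2}$ when $p\mid d_1$ and $p\nmid\prod_{i\geq2}(n_i-n_1)$. The product of these primes is at least $H^{B-K}$. So the total is at most $(2C_1)^{K\om(M)}H^{-(B-K)/2}$. This suffices for large $B$, since $\om(M)\ll\log H$.

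b) Expand the $K$th power. By a), the tuples in which some value occurs exactly once contribute $O(1)$. Any other tuple takes $j\leq K/2$ distinct values $n_1,\ldots,n_j$. Since $F\ll H^\e(1+f_M)$ and $f_M\leq L$, its contribution is
$$
\ll H^{\e}L^{K-j}\,\E\prod_{i=1}^j(1+f_M(x+n_i)).
$$
Let $Q=\prod_{i<i'\leq j}|n_i-n_{i'}|\leq H^{K^2}$. For any $I\subseteq\{1,\ldots,j\}$, Lemma \ref{lem2.1}, the divisor bound and (\ref{2.4}) give
$$
\E\prod_{i\in I}f_M(x+n_i)\leq8^{K\om(Q)}\prod_{p\mid M}(1+C_1^Kp^{-1/2})\ll H^\e.
$$
There are $O(H^j)$ tuples with $j$ distinct values, and $H^jL^{K-j}\leq(HL)^{K/2}$ because $H\geq L$.
\end{proof}

\begin{cor}\label{cor4.5}
Fix $0<\beta<3$ and $\delta>0$. Then $P(h)\ll h^{-\beta}$ for integers $h\geq L^{1+\delta}$. Moreover, $P(u)\ll(L/u)^\beta$ for all $u>0$.
\end{cor}

\begin{proof}
Let $h\geq\max(L^{1+\delta},2)$, and take $H=h$ in (\ref{4.4}). If $N_h(x)=0$, then $\sum_{n=1}^h(F+G)(x+n)=-h$. Markov's inequality and Lemmas \ref{lem4.2}--\ref{lem4.4} with $K=4r$ give
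$$
P(h)\ll h^\e\left((L/h)^{2r}+h^{-3+6/r}\right).
$$
Since $L/h\leq h^{-\delta/(1+\delta)}$, the first claim follows on taking $r$ large.

For the second claim, monotonicity allows us to assume that $u=h\geq L$ is an integer. If $h\geq L^{1+1/360}$, use the first claim. Otherwise $h^{-1/120}\leq(L/h)^3$, and Corollary \ref{cor3.4} applies.
\end{proof}

\section{Completion of the proof of Theorem \ref{th1.1} and its corollaries}\label{Sec5}

Fix $\beta$ with $\gamma-1<\beta<3$. By Corollaries \ref{cor3.3} and \ref{cor4.5},
$$
P(Lv)-e^{-v}\ll\min\left(\om(M)^{-c_2},v^{-\beta}\right)\qquad(v>0).
$$
Splitting the range of integration at $v=\om(M)^{c_2/\beta}$, we obtain
$$
\int_0^\infty P(Lv)v^{\gamma-2}\,dv=\Gamma(\gamma-1)+O(\om(M)^{-c}),\qquad c=c_2\left(1-\frac{\gamma-1}\beta\right).
$$
Theorem \ref{th1.1} now follows from (\ref{2.6}).

By (\ref{2.2}) we have $L^2\ll M$, so (\ref{1.1}) gives
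\begin{equation}\label{5.1}
s(|R_M|)=2ML-M+O(L^2)=2ML+O(M).
\end{equation}
Also $s(|R_M|)\geq ML$, by the Cauchy--Schwarz inequality. Together with (\ref{2.2}) and the case $\gamma=2$ of Theorem \ref{th1.1}, this proves Corollary \ref{cor1.2}.

For Corollary \ref{cor1.3}, write the multiplicative function $L_M$ as a Dirichlet convolution $\tau*b$, where $\tau$ is the divisor function. By (\ref{2.1}), $b(p)\ll1/p$ and $b(p^a)\ll1$. So $\sum_nb(n)/n$ converges absolutely, and its Euler product is $\mathfrak c$. Hence $\sum_{M\leq X}L_M\sim\mathfrak cX\log X$, and partial summation gives $\sum_{M\leq X}2ML_M\sim\mathfrak cX^2\log X$.

For fixed $k$, the moduli with $\om(M)\leq k$ contribute $O_k(X^2)$ both to this sum and to $\sum S(R_M)$. For the other moduli, $S(R_M)=2ML_M(1+O(k^{-c}))$. Letting $k\to\infty$ finishes the proof.

\section{The second term: proof of Theorem \ref{th1.4}}\label{Sec6}

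Note that $\kappa_M(n)=\E f_M(x)f_M(x+n)\in[0,L]$. In view of Theorem \ref{th1.1}, we may therefore assume that $L$ is large in terms of $\eta$. Write $M=Am$, where $m$ is the largest divisor of $M$ composed of primes exceeding $L^{C_0}$. By (\ref{2.1}) and (\ref{2.2}),
\begin{equation}\label{6.1}
L_m\geq(3/2)^{\eta\om(M)}\geq L^{\eta/6}.
\end{equation}
The first lemma says that the large primes thin out $R_A$ as independent trials would. It is a form of the argument in \cite[Section 2]{Gab}.

\begin{lem}\label{lem6.1}
If $C_0$ is large enough, then for integers $1\leq h\leq L^2$ we have $\kappa_m(h)=1+O(L^{-10})$ and
$$
P(h)=\E\prod_{n=1}^h\left(1-\frac{f_A(x+n)}L\right)+O(L^{-10}).
$$
\end{lem}

\begin{proof}
Let $k=\lceil100\log L\rceil$. If $C_0$ is large, Lemma \ref{lem2.1} and the bound $\om(m)\ll\log L$ give
$$
\P(x+U\subseteq R_m)=L_m^{-|U|}(1+O(L^{-30}))
$$
for every set $U$ of at most $k$ integers from $[0,L^2]$. This contains the claim about $\kappa_m$.

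Let $V\subseteq\{1,\ldots,h\}$ and $\lambda=|V|/L_m$. If $\lambda\leq11\log L$, then the Bonferroni inequalities give
\begin{equation}\label{6.2}
\P\big((x+V)\cap R_m=\varnothing\big)=(1-1/L_m)^{|V|}+O(L^{-10}),
\end{equation}
since the error is $O(e^\lambda L^{-30}+\lambda^k/k!)$. For larger $V$, pass to a subset with $10\log L\leq\lambda\leq11\log L$. This shows that both sides of (\ref{6.2}) are $O(L^{-10})$, so (\ref{6.2}) holds for all $V$.

Now fix $x$ modulo $A$, apply (\ref{6.2}) to $V=\{1\leq n\leq h:x+n\in R_A\}$, and average.
\end{proof}

Let $E_k(u)$ be the $k$th elementary symmetric polynomial in $u_1,\ldots,u_h$. Inequalities of the following kind, and their use in truncating a product, come from work on pseudorandom generators \cite{GMRTV,GY}.

\begin{lem}\label{lem6.2}
For real $u_1,\ldots,u_h$ put $\sigma(u)=|\sum_nu_n|+(\sum_nu_n^2)^{1/2}$. Then $|E_k(u)|\leq3\sigma(u)^k$ for all $k\geq1$.
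\end{lem}

\begin{proof}
We may assume that $\sigma(u)>0$. For complex $w$ we have $|1+w|\leq\exp(\Re w+|w|^2/2)$. Hence $|\prod_n(1+zu_n)|\leq e$ on the circle $|z|=1/\sigma(u)$. Apply Cauchy's estimate.
\end{proof}

Put $y=1-1/L$.

\begin{lem}\label{lem6.3}
Fix $0<\delta<1$. For integers $1\leq h\leq H:=L^{1+\delta}$,
$$
P(h)=y^h\Big(1+\frac1{(L-1)^2}\sum_{n=1}^{h-1}(h-n)(\kappa_M(n)-1)\Big)+O\big(L^{-14/13+C\delta}\big),
$$
where $C$ depends only on $\eta$.
\end{lem}

\begin{proof}
Fix an even $K\geq\max(4,36/\eta)$, so that $L_m^{-K/2}\leq L^{-3}$ by (\ref{6.1}). In this proof $X\lesssim Y$ means $X\ll L^{O_K(\delta)}Y$, and we take $\e=\delta$ in the results of Section \ref{Sec4}. Apply (\ref{4.4}) to the modulus $A$, with our $H$ and with $B$ as in Lemma \ref{lem4.4}. Thus $f_A=1+G+F$. Put
$$
u_n=-\frac{f_A(x+n)-1}{L-1},\qquad v_n=-\frac{G(x+n)}{L-1}.
$$
The product in Lemma \ref{lem6.1} is $y^h\prod_n(1+u_n)$, and
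\begin{equation}\label{6.3}
y^h\prod_{n=1}^h(1+u_n)=y^h\sum_{k<K}E_k(u)+O(\sigma(u)^K).
\end{equation}
Indeed, if $\sigma(u)\leq1/2$, we sum the bound of Lemma \ref{lem6.2} over $k\geq K$. Otherwise both the left side, which lies in $[0,1]$, and each $E_k(u)$ with $k<K$ are $O(\sigma(u)^K)$.

Lemmas \ref{lem4.2}--\ref{lem4.4} give
$$
\E\Big|\sum_nu_n\Big|^K\lesssim L^{-K}\left(L^{K-14/13}+(LL_A)^{K/2}\right)\ll L^{-14/13}.
$$
Since $(f_A-1)^2\leq L_Af_A+1$, we also have
$$
\sum_nu_n^2\ll\frac{L_A}{L^2}\Big(h+L\Big|\sum_nu_n\Big|\Big)\leq\frac1{L_m}\Big(L^\delta+\Big|\sum_nu_n\Big|\Big).
$$
Hence $\sigma(u)\ll|\sum_nu_n|+L^{\delta/2}L_m^{-1/2}$, and so $\E\sigma(u)^K\lesssim L^{-14/13}$.

It remains to average the terms $E_k(u)$ in (\ref{6.3}). We have $E_0=1$, $\E E_1(u)=0$ and
$$
\E E_2(u)=\frac1{(L-1)^2}\sum_{n=1}^{h-1}(h-n)(\kappa_A(n)-1).
$$
By Lemma \ref{lem6.1}, replacing $\kappa_A$ by $\kappa_M=\kappa_A\kappa_m$ here costs $O(L^{-7})$.

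Let $3\leq k<K$. The indices in each monomial of $E_k$ are distinct. So Lemma \ref{lem4.4} a) disposes of every term containing $F$, and $\E E_k(u)=\E E_k(v)+O(H^{-K})$. By Lemmas \ref{lem6.2} and \ref{lem4.3},
$$
\E|E_k(v)|\ll\E\Big|\sum_nv_n\Big|^k+\E\Big(\sum_nv_n^2\Big)^{k/2}\lesssim L^{-14/13}+L^{-k/2}\ll L^{-14/13}.
$$
This proves the lemma.
\end{proof}

We now insert Lemma \ref{lem6.3} into the second identity of (\ref{2.6}). Choose $\delta=\delta(\eta)$ so small that the errors for $h\leq H$ add up to $O(L^{-1/14})$. By Corollary \ref{cor4.5}, $\sum_{h>H}P(h)\ll1/H$. Since $y^h\leq e^{-h/L}$, extending the sum of the main terms to all $h\geq1$ costs $O(1/L)$. Finally,
$$
1+2\sum_{h\geq1}y^h=2L-1,\qquad\sum_{h>n}(h-n)y^h=(L-1)^2y^{n-1}.
$$
Theorem \ref{th1.4} follows.

\begin{rem}
For small $A$ the error term can be improved. Suppose that $A\leq\sqrt L$. An interval of length $h$ contains $h/L_A+O(|R_A|)$ integers lying in $R_A$, and the mean of this count is $h/L_A$. So Lemma \ref{lem6.1} gives, for $h\leq L^2$,
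$$
P(h)=(1-1/L_m)^{h/L_A}\big(1+O(A^2/L^2)\big)+O(L^{-10}).
$$
Summing as above, we get $S(R_M)=2ML-ML_A+O(MA^2/L)$. This recovers (\ref{1.3}) with its error term.
\end{rem}

\section{Computing the second term for almost all moduli}\label{Sec7}

\begin{lem}\label{lem7.1}
There is an absolute $C_2$ such that for all $M\geq3$, with $y=1-1/L$,
$$
1-2\sum_{n\geq1}(\kappa_M(n)-1)y^{n-1}=T(M)+O\Big(\frac M{M^*}\sum_{d\|M}C_2^{\om(d)}\min\Big(\frac dL,\frac Ld\Big)\Big).
$$
\end{lem}

\begin{proof}
Let $\xi_d(n)=\E g_d(x)g_d(x+n)$. Then $\xi_d=\prod_{q\|d}\xi_q$ and $\kappa_M=\sum_{d\|M}\xi_d$. For $d>1$ the function $\xi_d$ is even, has period $d$ and mean $0$, and $\xi_d(0)=\prod_{q\|d}(L_q-1)$. Since $\E\chi_p(x)\chi_p(x+n)=-1/p$ for odd $p\nmid n$, (\ref{2.3}) gives
$$
|\xi_d(n)|\leq C^{\om(d)}(n,d^*)/d^*
$$
with an absolute $C\geq7$. We take $C_2=2C$.

Suppose that $1<d\leq L$. Summing over residue classes, and then using that $\xi_d$ has mean $0$, we find
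$$
\sum_{n\in\Z}\xi_d(n)y^{|n|}=\sum_{n=0}^{d-1}\xi_d(n)\frac{y^n+y^{d-n}}{1-y^d}=-\sum_{n=0}^{d-1}\xi_d(n)\frac{(1-y^n)(1-y^{d-n})}{1-y^d}.
$$
The last fraction lies in $[0,d/L]$, and $\sum_{n=0}^{d-1}|\xi_d(n)|\leq C_2^{\om(d)}d/d^*$. As $1/y=1+O(1/L)$, it follows that
$$
-2\sum_{n\geq1}\xi_d(n)y^{n-1}=\xi_d(0)+O\Big(C_2^{\om(d)}\frac d{d^*}\cdot\frac dL\Big).
$$
If $d>L$, we use instead
$$
\sum_{n\geq1}|\xi_d(n)|y^{n-1}\leq\frac{C^{\om(d)}}{d^*}\sum_{\ell\mid d^*}\ell\sum_{j\geq1}y^{\ell j-1}\leq C_2^{\om(d)}\frac d{d^*}\cdot\frac Ld.
$$
Now sum over $d$, noting that $d/d^*\leq M/M^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.5}]
Let $X$ be large, and put
$$
Y=(\log X)^{\log2},\qquad\theta=(\log\log X)^{-1/3},\qquad Z=Y^\theta.
$$
We claim that all but $o(X)$ integers $M\leq X$ have the following properties:
\begin{itemize}
\item[(i)] $\om(M)\geq\frac12\log\log X$ and $Y/Z\leq L\leq YZ$;
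\item[(ii)] at most $\frac14\log\log X$ primes $p\leq Y^{2C_0}$ divide $M$;
\item[(iii)] $M/M^*\leq Z^{1/8}$ and $\prod_{p\mid M}(1+C_2p^{-\theta/8})\leq Z^{1/8}$;
\item[(iv)] $M$ has no divisor in $(Y/Z^2,YZ^2]$.
\end{itemize}

By (\ref{2.1}), for every $d\|M$ we have
\begin{equation}\label{7.1}
\log L_d=\om(d)\log2+O\Big(\sum_{p\mid M}\frac1p\Big),
\end{equation}
and the last sum has bounded mean over $M\leq X$. So (i) follows from the Hardy--Ramanujan theorem. Properties (ii) and (iii) follow from Markov's inequality. Indeed, the count in (ii) has mean $O(\log\log Y)$, the function $\log(M/M^*)$ has bounded mean, and the product in (iii) has mean at most $\zeta(1+\theta/8)^{C_2}\ll\theta^{-C_2}$.

For (iv) we use Ford's theorem \cite[Theorem 1]{Ford}, which sharpens earlier results of Erd\H{o}s and Tenenbaum. It implies that if $100\leq z\leq\sqrt X$ and $2z\leq z^{1+u}\leq z^2$, then only $O(Xu^{0.08})$ integers up to $X$ have a divisor in $(z,z^{1+u}]$. In our case $u\asymp\theta\to0$. This proves the claim.

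Let $M$ satisfy (i)--(iv). By (i) and (ii), Theorem \ref{th1.4} applies with $\eta=1/2$, and $L^{-1/14}\leq Z^{-1/2}$. By (i) and (iv), every $d\mid M$ has $\min(d/L,L/d)\leq1/Z$, and hence
$$
\min(d/L,L/d)\leq Z^{-1+\theta/8}(L/d)^{\theta/8}\leq Z^{-7/8+\theta/4}d^{-\theta/8}.
$$
By (iii), the error term in Lemma \ref{lem7.1} is therefore $O(Z^{-5/8+\theta/4})$. We conclude that
$$
S(R_M)=2ML-MT(M)+O(MZ^{-1/2}).
$$
As $Z^{-1/2}\leq\exp(-\sqrt{\log\log X})$, this is the required formula.

It remains to estimate $T(M)$. Let $z=Y^{1/\log\log Y}$. Let $M_1$ and $M_2$ be the largest divisors of $M$ composed of primes up to $z$ and up to $Y^2$, respectively. The mean of $\log M_1$ is $O(\log z)$, so $M_1\leq\sqrt Y\leq L\leq Y^2$ for almost all $M$. The terms of $T(M)$ are nonnegative, and $\sum_{d\|M_i}\prod_{q\|d}(L_q-1)=L_{M_i}$. Hence for these $M$
$$
L_{M_1}\leq T(M)\leq L_{M_2}.
$$
By the Tur\'an--Kubilius inequality, both $\om(M_1)$ and $\om(M_2)$ are $(1+o(1))\log\log Y$ for almost all $M\leq X$. Now (\ref{7.1}) gives $T(M)=(\log Y)^{\log2+o(1)}$ for almost all $M\leq X$. Since $\log Y\asymp\log\log M$ for $\sqrt X<M\leq X$, the proof is complete.
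\end{proof}

By Theorem \ref{th1.5} and (\ref{5.1}), along a set of density $1$ we have
$$
S(R_M)-s(|R_M|)=-M\big(T(M)+O(1)\big)\quad\text{and}\quad T(M)\to\infty.
$$
This proves Corollary \ref{cor1.6}.

\begin{thebibliography}{99}

\bibitem{Ary} F. Aryan, \emph{Distribution of squares modulo a composite number}, Int. Math. Res. Not. (2015); arXiv:1502.05062.

\bibitem{Bur} D. A. Burgess, \emph{On character sums and $L$-series}, I, II, Proc. London Math. Soc. (3) \textbf{12} (1962), 193--206; \textbf{13} (1963), 524--536.

\bibitem{Ford} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. \textbf{168} (2008), 367--433.

\bibitem{Gab} M. R. Gabdullin, \emph{The stochasticity parameter of quadratic residues}, Int. Math. Res. Not. (2023), no. 21; arXiv:2010.04982.

\bibitem{GKM} M. Z. Garaev, S. V. Konyagin, Yu. V. Malykhin, \emph{Asymptotics for the sum of powers of distances between power residues modulo a prime}, Proc. Steklov Inst. Math. \textbf{276} (2012).

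\bibitem{GMRTV} P. Gopalan, R. Meka, O. Reingold, L. Trevisan, S. Vadhan, \emph{Better pseudorandom generators from milder pseudorandom restrictions}, FOCS 2012; arXiv:1210.0049.

\bibitem{GY} P. Gopalan, A. Yehudayoff, \emph{Inequalities and tail bounds for elementary symmetric polynomials with applications}, arXiv:1402.3543.

\bibitem{GK} A. Granville, P. Kurlberg, \emph{Poisson statistics via the Chinese remainder theorem}, Adv. Math. \textbf{218} (2008), 2013--2042.

\bibitem{HB} D. R. Heath-Brown, \emph{Burgess's bounds for character sums}, in: Number Theory and Related Fields, Springer, 2013; arXiv:1203.5219.

\bibitem{Kur} P. Kurlberg, \emph{The distribution of spacings between quadratic residues, II}, Israel J. Math. \textbf{120} (2000), 205--224.

\bibitem{KR} P. Kurlberg, Z. Rudnick, \emph{The distribution of spacings between quadratic residues}, Duke Math. J. \textbf{100} (1999), 211--242.

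\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. \textbf{123} (1986), 311--333.

\end{thebibliography}

\end{document}
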